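# Percolation Thresholds of Poisson–Voronoi Street Systems in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study percolation on the vertices (crossroads) and edges (streets) of the Poisson–Voronoi tessellation of $\mathbb R^d$. This graph underlies the line-of-sight model of Le Gall, Błaszczyszyn, Cali and En-Najjary, who showed that the critical relay probability $p^*$ lies in $[1/d,1)$. We prove that their lower bound has the right order: $p^*\le(2+o(1))/d$ as $d\to\infty$. For bond percolation we obtain exact asymptotics. The threshold is $(1+o(1))/d$, and the percolation probability converges to the survival probability of a Poisson branching process. The proof derives expansion of the street graph from the neighbourliness of random point sets, builds clusters of arbitrarily high polynomial size, and joins them by a quantitative uniqueness estimate.

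## 1. Introduction

### 1.1. Background and motivation

Percolation thresholds can rarely be computed exactly. For the basic models they can be computed asymptotically as the dimension grows, and the answer is the one predicted by a branching process. Kesten [17] and Gordon [14] proved this for $\mathbb Z^d$, and Penrose [21] proved it for Gilbert's random geometric graph.

Le Gall, Błaszczyszyn, Cali and En-Najjary [18] introduced a model of device-to-device networks whose street system is the edge set of a Poisson–Voronoi tessellation (PVT) of $\mathbb R^d$. A signal travels along streets and can turn only at crossroads that carry a relay. The central quantity is the smallest proportion $p^*$ of relays that allows percolation, which is the site percolation threshold of the street graph. They proved that
$$1/d\le p^*<1 .$$
The lower bound counts paths. The upper bound asks for a relay at every crossroad of a large box, so it leaves open even whether $p^*$ tends to $0$.

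Two features of the street graph obstruct the usual high-dimensional arguments. First, it has many short cycles. All crossroads determined by the same $d+2$ Poisson points are mutually adjacent, and there can be about $d/2$ of them. Second, a typical street is shorter than the dependence range of the tessellation by a factor of order $d^{3/2}$. An exploration therefore keeps meeting the same Poisson points.

We obtain the following results as $d\to\infty$.

- **Order of the critical relay probability.** We have $1/d\le p^*\le(2+o(1))/d$.
- **Exact bond threshold.** The bond threshold is $(1+o(1))/d$. At parameter $c/d$, the percolation probability converges to the survival probability of a Poisson$(c)$ branching process.
- **Finite connectivity range.** The bound on the relay probability persists in the line-of-sight model when the range, or the density of users, grows slowly with $d$.

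We do not determine the constant in the site case. It remains between $1$ and $2$.

Subsection 1.2 reviews earlier work. Section 2 defines the model and states the results, Section 3 contains the proofs, and Section 4 discusses what remains open.

### 1.2. Related works

Bernoulli percolation on the faces of stationary tessellations was studied by Ziesche [24], and planar thresholds were estimated numerically in [5, 18]. A line-of-sight model on the planar Delaunay triangulation is treated in [8]. To our knowledge, no upper bound tending to $0$ was known for the site or bond threshold of the PVT street graph.

Voronoi tiling percolation, in which cells are coloured, is a different model. Balister, Bollobás and Quas [4] showed that its threshold is $2^{-d}$ up to polynomial factors, and sharpness was proved in [10, 12]. For recent work on void percolation in high dimensions, see [7].

Branching-process asymptotics on graphs of large degree go back to the hypercube [2], and have been derived from isoperimetric hypotheses in [3, 11]. Here the required expansion has to be extracted from the random geometry.

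Several of our tools are borrowed. The sign-flipping argument for neighbourliness is Wendel's [23]. The second moment over random walk paths goes back to Cox and Durrett [9]. The uniqueness estimate is that of Aizenman, Kesten and Newman [1], in the two-ghost form of Hutchcroft [16]. Its extension to non-adjacent vertices follows Cerf [6], and chaining such estimates is in the spirit of Easo and Hutchcroft [13].

## 2. Model and main results

### 2.1. Connectivity graph

Consider a homogeneous Poisson process in $\mathbb R^d$, whose points we call *nuclei*, and put $n=d+1$. Almost surely, each vertex of the Voronoi tessellation is the centre of a ball with exactly $n$ nuclei on its boundary and none inside. As in [18], vertices are called *crossroads* and edges are called *streets*.

We identify a crossroad $v$ with the set of its $n$ nuclei, which span its Delaunay simplex. We write $R(v)$ for the radius of its ball. Euclidean distances from $v$ are measured from the centre.

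Two crossroads are joined by a street exactly when they share $d$ nuclei. The street graph $G$ is thus $n$-regular. A step along a street *removes* one nucleus, which can be chosen freely, and another nucleus *enters*. Graph balls are denoted by $B_G(v,j)$.

Given $G$, open each crossroad with probability $p$ and each street of length $\ell$ with probability $q(\ell)$, all independently. A path is open if all its crossroads and streets are open. The model *percolates* if there is an infinite open self-avoiding path.

The line-of-sight model of [18] has this form. An open crossroad carries a relay, and users form a Poisson process of linear intensity $\lambda$ on the streets. A street is open if it can be traversed, via its users, by hops of length at most $r$.

### 2.2. Dimensionless model parameters

By scaling, we assume that a unit ball contains $d$ nuclei on average. Let $\bar\ell$ be the mean length of the typical street. Following [18], put $U=\lambda\bar\ell$ and $H=\bar\ell/r$. Let $p_c(U,H)$ be the critical relay probability, so that $p^*$ corresponds to $H=0$. We also set
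$$\ell_d=d^{-3/2}(\log d)^3 .$$

### 2.3. Results

Every crossroad starts at most $(d+1)d^{j-1}$ self-avoiding paths of length $j$. Hence there is no percolation if $q(\ell)\le q$ for all $\ell$ and $pqd<1$. Our main result is a converse.

**Theorem 1.** *Let $\varepsilon\in(0,1)$, and suppose that $q(\ell)\ge q$ for all $\ell\le\ell_d$. For $d\ge d_0(\varepsilon)$, the model percolates almost surely in each of the following cases:*

- *(a) $pqd\ge2+\varepsilon$;*
- *(b) $pqd\ge1+\varepsilon$ and $p\ge d^{-1+\varepsilon}$.*

#### 2.3.1. PVT site percolation

Taking $q=1$ in case (a) gives the following.

**Corollary 2.** *As $d\to\infty$, we have $1/d\le p^*\le(2+o(1))/d$.*

#### 2.3.2. PVT bond percolation

Take $p=1$ and $q(\ell)\equiv q$. Let $\theta_d(q)$ be the probability that the typical crossroad lies in an infinite open cluster. Let $y(c)$ be the largest solution of $y=1-e^{-cy}$.

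**Theorem 3.** *The bond threshold of $G$ is $(1+o(1))/d$. Moreover, $\theta_d(c/d)\to y(c)$ for every $c>0$.*

#### 2.3.3. Line-of-sight percolation

**Corollary 4.** *Suppose that $H=o((\log d)^{-3})$, or that $H$ is bounded and $U/\log\log d\to\infty$. Then $1/d\le p_c(U,H)\le(2+o(1))/d$.*

## 3. Proofs

### 3.1. General approach

The proof of Theorem 1 has four steps.

1. The nuclei near a typical crossroad form a highly neighbourly set. This forces a random walk on $G$ to keep acquiring new nuclei.
2. A second moment over such walks produces open clusters of size $d^A$ within graph distance $L$ of almost every crossroad. The point is that $L$ does not depend on $A$.
3. Two nearby clusters of that size are joined, except with probability $d^{C_L-A/2}$. We take $A$ large.
4. A segment of polynomial length is unlikely to meet a Delaunay simplex at which step 2 or step 3 fails. We conclude by coarse-graining on a planar grid of such segments.

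### 3.2. Preparation

We fix $\varepsilon$ and take $d$ large. Three integers are chosen in the following order: an absolute constant $L$ (Lemma 10), then $A=A(L)$ (Proposition 14), then $m=A+70$. Constants $c,C$ may depend on $\varepsilon$ and $m$, but never on $d$. Put
$$K=d^A,\qquad T=\lfloor(\log d)^{3/2}\rfloor,\qquad T'=\lfloor(\log d)^{5/4}\rfloor .$$

Let $G_0$ consist of the crossroads with $R(v)\le2$ and the streets of length at most $\ell_d$ between them. By monotonicity, we may close everything outside $G_0$ and open the streets of $G_0$ with probability exactly $q$. We also multiply $p$ and $q$ by $1-1/d$, so that both lie in $[1/(2d),\,1-1/(2d)]$.

Let $\mathbb P^0$ be the Palm law of the typical crossroad. Let $\Delta$ be the volume of the simplex spanned by $n$ independent uniform points $u_0,\dots,u_d$ of the unit sphere, and put $M_k=\mathbb E\Delta^k$. We use three standard facts; see [22, Chapters 8 and 10] and [20].

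**(P1)** Under $\mathbb P^0$, the nuclei of the typical crossroad are $Ru_0,\dots,Ru_d$. Here $dR^d$ has the Gamma$(d,1)$ law, and $(u_i)$ is independent of $R$ with its law biased by $\Delta$. Given these, the other nuclei form a Poisson process outside the ball of radius $R$. The intensity of crossroads is $1/\mathbb E^0[\mathrm{vol}]$, where $\mathrm{vol}$ is the volume of the Delaunay simplex.

**(P2)** The pair formed by the typical crossroad and a uniformly chosen neighbour is reversible. In particular, a property of Palm probability $\beta$ occurs somewhere within graph distance $j$ with probability at most $n^{j+1}\beta$.

**(P3)** Miles's formula holds: for $k\ge0$,
$$(d!)^kM_k=\left(\frac{\Gamma(\frac d2)}{\Gamma(\frac{d+k}2)}\right)^{d+1}\frac{\Gamma\big(\frac{d(d-1)+(d+1)k}2\big)}{\Gamma\big(\frac{d(d-1)+dk}2\big)}\prod_{j=1}^d\frac{\Gamma(\frac{j+k}2)}{\Gamma(\frac j2)} .$$

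Since $0<(\log\Gamma)''(x)\le x^{-1}+x^{-2}$, the second derivative of $k\mapsto\log M_k$ is at most $\frac12\log d+C$. Therefore
$$M_{k-1}M_{k+1}\le C\sqrt d\,M_k^2\qquad(k=1,2).\tag{1}$$

**Lemma 5.** *Let $\mathcal P$ be a translation-invariant property of crossroads, with Palm probability $\beta$.*

1. *A fixed segment of length $s\ge1$ meets the simplex of a crossroad having $\mathcal P$ with probability at most $Cd^3s\sqrt\beta$.*
2. *If the simplex containing the origin has $\mathcal P$ with probability $\beta'$, then $\beta\le Cd^{1/4}\sqrt{\beta'}$.*

*Proof.* Put $V=\mathbb E^0[\mathrm{vol}]=M_2/M_1$. By (1),
$$\mathbb E^0[\mathrm{vol}^2]\le C\sqrt d\,V^2,\qquad \mathbb E^0[1/\mathrm{vol}]\le C\sqrt d/V .$$
Since $\mathbb E^0[\mathrm{vol}\,\mathbf 1_{\mathcal P}]=\beta'V$, the second claim follows from Cauchy–Schwarz.

Write $\Delta=Fh/d$, where $F$ is the area of the facet opposite $u_0$ and $h\le2$ is the height of $u_0$. For independent uniform points, $\mathbb E[h^2\mid u_1,\dots,u_d]\ge1/d$. Hence $M_3\ge d^{-9/2}\mathbb E F^3$, and $\mathbb E[\Delta F^2]\le2d^{7/2}M_3$. By (1), the surface area of the typical simplex thus satisfies
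$$\mathbb E^0[\mathrm{area}^2]^{1/2}\le Cd^3V .$$

The translations that make a simplex meet the segment form a set of volume at most $\mathrm{vol}+s\cdot\mathrm{area}$. By Campbell's formula, the expected number of simplices with $\mathcal P$ that meet the segment is at most $V^{-1}\mathbb E^0[(\mathrm{vol}+s\cdot\mathrm{area})\mathbf 1_{\mathcal P}]$. Cauchy–Schwarz gives the first claim. ∎

**Lemma 6.** *The length $\ell$ of the typical street satisfies $\mathbb P^0(\ell>\ell_d)\le e^{-c(\log d)^3}$. Moreover, $\bar\ell\ge cd^{-3/2}$.*

*Proof.* Let $B$ and $B'$ be the balls of the typical crossroad and of a uniformly chosen neighbour. Let $\xi$ and $\xi'$ be the volumes of $B'\setminus B$ and $B\setminus B'$, multiplied by the intensity of nuclei.

As the centre moves along the street, the part of the ball outside $B$ increases until it reaches a nucleus. By (P1), $\xi$ is a standard exponential variable. By (P2), so is $\xi'$.

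Outside an event of probability $e^{-cd}$, we have $1/2\le R^d\le2$. Assume this. The intensity times the area of a projection of $B$ is then of order $d^{3/2}$.

Consider a line parallel to the street that cuts a chord of length $t$ in $B$. It meets $B\triangle B'$ in length at least $\min(t,2\ell)$, because the midpoints of its two chords are $\ell$ apart. Lines with $t\ge d^{-1/2}$ occupy a fixed fraction of the projection of $B$. Hence
$$\xi+\xi'\ge c\min(d,\,d^{3/2}\ell),$$
which gives the tail bound.

The part of the smaller ball outside the larger one has volume at most $\ell$ times the area of its projection. Hence $\min(\xi,\xi')\le Cd^{3/2}\ell$. Since $\min(\xi,\xi')\ge1/10$ with probability at least $4/5$, the second claim follows. ∎

An *affine dependence* of a finite set $Y\subset\mathbb R^d$ is a vector $(a_z)_{z\in Y}$ with $\sum a_z=0$ and $\sum a_zz=0$. Call $Y$ **balanced** if every nonzero affine dependence has at least $(\frac12-\frac\varepsilon{10})n$ negative coefficients. Changing signs, the same then holds for positive coefficients.

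**Lemma 7.** *With $\mathbb P^0$-probability at least $1-e^{-cd}$, the typical crossroad $v$ has the following property. The set $v\cup Y$ is balanced whenever $Y$ consists of at most $m$ other nuclei within distance $1+d^{-1/4}$ of $v$.*

*Proof.* Fix $R$ and linearly independent points $y_1,\dots,y_j$, with $j\le m$. First let the $u_i$ be independent and uniform. Let $\pi$ be the projection onto the orthogonal complement of the span of the $y$'s.

A nonzero affine dependence of $v\cup\{y_1,\dots,y_j\}$ restricts on $v$ to a nonzero element of
$$W=\Big\{a\in\mathbb R^n:\sum_ia_i\pi(u_i)=0\Big\}.$$
Almost surely $W$ has dimension $j+1$, and each nonzero element of $W$ has at most $j$ zero coordinates. The coordinate hyperplanes divide $W$ into at most $(Cn)^{j+1}$ cells of all dimensions, so its elements have at most that many sign patterns.

Multiplying the $u_i$ by independent fair signs preserves their law and multiplies each pattern by these signs. By Hoeffding's inequality, the set is unbalanced with probability at most $(Cn)^{j+1}e^{-cn}$. By (1) and Cauchy–Schwarz, a bound $e^{-cd}$ persists after biasing by $\Delta$.

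The expected number of $j$-tuples of other nuclei in the given ball is at most $(de^{d^{3/4}})^j$. Mecke's formula and a union bound finish the proof. ∎

Call a crossroad **regular** if it has the property of Lemma 7, satisfies $1/2\le R(v)^d\le2$, and has no street longer than $\ell_d$. Call $v$ **good** if all of $B_G(v,5T)$ is regular. Since $T\log d=o((\log d)^3)$, Lemmas 6 and 7 and (P2) give
$$\mathbb P^0(\text{not good})\le d^{-21}.\tag{2}$$

If $v$ is good, all nuclei of crossroads in $B_G(v,5T)$ lie within distance $1+1/d+10T\ell_d$ of each of those crossroads. Consequently:

**(B)** If $v$ is good, then adding at most $m$ of these nuclei to any crossroad of $B_G(v,5T)$ gives a balanced set.

### 3.3. Expansion of the street graph

This subsection is deterministic. Let $\sigma$ be a nonempty subset of a crossroad. The crossroads containing $\sigma$ are the vertices of a face of the tessellation, which is a bounded polytope. They therefore span a connected subgraph of $G$.

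**Lemma 8.** *For every $j$ there is $k=k(j)$ such that the following holds for large $d$. Let $Y$ be a balanced set of at most $n+j$ nuclei, and let $u\subset Y$ be a crossroad. Let $u'\subset u$ satisfy $|u\setminus u'|\le j$, and let $J$ be a uniformly chosen $k$-subset of $u'$. With probability at least $1/2$, some crossroad contains $u\setminus J$ and is not contained in $Y$.*

*Proof.* The affine dependences of $Y$ form a vector space of dimension at most $j$. The sets $\{z\in u':a_z<0\}$, for nonzero dependences $a$, thus form a family of VC-dimension at most $j$. Each of them has at least $|u'|/3$ elements.

The $\epsilon$-net theorem [15] states that, for such a family, a random sample whose size $k$ depends only on $j$ meets all its members with probability at least $1/2$. Suppose that $J$ does so, and put $\sigma=u\setminus J$.

Assume that every crossroad containing $\sigma$ is contained in $Y$. Their simplices cover a neighbourhood of the barycentre of $\sigma$, so this barycentre is interior to the convex hull of $Y$. It is therefore a convex combination of $Y$ with all weights positive. Subtracting its expression as a barycentre of $\sigma$ gives a dependence that is positive on all of $J$. This is a contradiction. ∎

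In the situation of Lemma 8, at most $N(j)=\binom{j+k}{j}$ crossroads $w$ satisfy $u\setminus J\subset w\subset Y$.

**Lemma 9.** *Let $Y$ be a balanced set of at most $n+m$ nuclei. Simple random walk on $G$, started at any crossroad contained in $Y$, remains among such crossroads for $t$ steps with probability at most $n^me^{-ct}$.*

*Proof.* Put $k=k(m)$ and $N=N(m)$. Let $\mathcal A$ be a nonempty set of crossroads contained in $Y$. Call a set $\sigma$ of $n-k$ nuclei *useful* if it lies both in a member of $\mathcal A$ and in a crossroad not contained in $Y$.

By Lemma 8, each member of $\mathcal A$ contains at least $\frac12\binom nk$ useful sets. Each set lies in at most $N$ members. There are thus at least $|\mathcal A|\binom nk/(2N)$ useful sets.

By connectedness, each useful set lies in both ends of some street leaving $\mathcal A$. One street accounts for at most $\binom{n-1}{k-1}$ sets. Hence at least $\eta n|\mathcal A|$ streets leave $\mathcal A$, where $\eta=1/(2kN)$.

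This holds for every $\mathcal A$. By Cheeger's inequality [19, Chapter 6], the transition operator killed outside the crossroads contained in $Y$ has $\ell^2$-norm at most $1-\eta^2/2$. There are at most $n^m$ such crossroads, and the lemma follows. ∎

**Lemma 10.** *There is an absolute constant $L$ such that $|B_G(v,L)|\ge d^{22}$ for every good $v$.*

*Proof.* Put $j=23$, $k=k(j)$ and $L=jN(j)$. Starting from $v_0=v$, we try to construct crossroads $v_i$ with exactly $i$ nuclei outside $v$.

Given $v_i$, choose a uniform $k$-subset $J_i$ of $v_i\cap v$. The set $Y=v\cup v_i$ is balanced by (B). By Lemma 8, with probability at least $1/2$ some crossroad containing $v_i\setminus J_i$ is not contained in $Y$. In that case, follow a shortest path to such a crossroad through crossroads containing $v_i\setminus J_i$, and call its endpoint $v_{i+1}$. This path has at most $N(j)$ steps. Its endpoint keeps the $i$ nuclei of $v_i\setminus v$ and gains exactly one more nucleus outside $v$.

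The construction reaches $v_j\in B_G(v,L)$ with probability at least $2^{-j}$. The $j$ nuclei of $v\setminus v_j$ all lie in $J_0\cup\dots\cup J_{j-1}$. Hence $v_j$ equals any given crossroad with probability at most $Cn^{-j}$. The ball therefore has at least $cn^{23}$ elements. ∎

### 3.4. Existence of large clusters

A **seed** is a connected open subgraph of $G_0$ with at least $K$ crossroads and Euclidean diameter at most $1$.

In this subsection we condition on $G$. We fix a good crossroad $v$ and a nonempty set $S\subset B_G(v,T)$ with $|S|\le d^{22}$. We also fix a set $F$ of at most $\sqrt d$ crossroads, disjoint from $S$.

A path $\gamma=(\gamma_0,\dots,\gamma_T)$ that starts in $S$ and avoids $F$ is **nice** if it satisfies the following conditions.

- **(N1)** The nuclei removed at the $T$ steps are distinct elements of $\gamma_0$.
- **(N2)** $|\gamma_t\setminus\gamma_s|\ge m$ whenever $t-s\ge T'$.
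- **(N3)** In case (a) only: a nucleus removed at one step does not enter at the next step.

By (N1), a nucleus that enters is never removed afterwards. Also, $\gamma_t$ lacks a nucleus that all earlier crossroads contain, so nice paths are self-avoiding. In case (a), $\gamma_t$ lacks the last two removed nuclei, and both belong to $\gamma_s$ for $s\le t-2$. So in case (a) nice paths have no chords.

The two ends of a street $e$ together contain $n+1$ nuclei. Let $Q(e)$ be the clique of all crossroads formed from these nuclei. Condition (N3) says that the step following $e$ leaves $Q(e)$.

Let $\nu$ be the law of the following walk, started uniformly in $S$. In case (b) it is simple random walk. In case (a) its first step is uniform, and the step following a street $e$ is uniform among those that leave $Q(e)$.

**Lemma 11.** *The law $\nu$ has the following properties.*

1. *Given the past, each step has probability at most $\kappa$, where $\kappa\le3/n$ and $x:=\kappa/(pq)\le1-c$.*
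2. *$\nu(\gamma_t=w)\le3/|S|$ for all $t$ and $w$.*
3. *$\nu(\gamma\text{ is nice})\ge1/2$.*

*Proof.* In case (b), the first claim holds with $\kappa=1/n$. The second holds because the walk is doubly stochastic.

In case (a), let $Y$ be the set of $n+1$ nuclei of a street $e$ in $B_G(v,5T)$, and let $a$ be its affine dependence. If $Y\setminus\{z\}$ and $Y\setminus\{z'\}$ are both crossroads, then $z$ and $z'$ lie on opposite sides of their common facet. Hence $a_za_{z'}>0$. By (B), the number of steps that leave $Q(e)$ from any of its crossroads satisfies
$$b(e):=n+1-|Q(e)|\ge\Big(\frac12-\frac\varepsilon{10}\Big)n .$$
The first claim follows, since $(\frac12-\frac\varepsilon{10})(2+\varepsilon)\ge1+\varepsilon/5$.

The weights $b(e)$ form an invariant measure for the walk on oriented streets. Indeed, each street $e'$ has $b(e')$ allowed predecessors, and each of them sends it mass $1$. The law of the first street is at most $3b(e)/(n^2|S|)$, so the same bound holds at all later times. This gives the second claim.

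For the third claim, (N1) and the avoidance of $F$ fail with probability $O(T^2/n+T|F|/n)$. Condition (N3) holds by construction. It remains to check (N2).

Consider first a simple random walk of length $4T$, which satisfies (N1) with probability $1-o(1)$. Fix a time $s$. Apply Lemma 9 successively $m$ times, each time to the set of all nuclei seen since time $s$. These sets are balanced by (B). The walk sees $m$ nuclei outside $\gamma_s$ within $T'$ steps, except with probability $mn^me^{-cT'/m}$. Under (N1) it keeps them. Since $T'/\log d\to\infty$, a union bound over $s$ proves (N2) with probability $1-o(1)$. This settles case (b).

In case (a), group the consecutive steps of this simple random walk that belong to the same clique. Record the position at the end of each group. The first step of a new group is uniform among those leaving the previous clique, and it determines the new clique. By symmetry, the group ends at a uniformly chosen other crossroad of that clique, unless it ends where it began.

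Each group has geometric length with mean at most $5/2$, so it ends where it began with probability at most $3/n$. With probability $1-o(1)$, the first $T$ groups therefore take at most $4T$ steps, and the recorded positions can be coupled to agree with a $\nu$-walk. Condition (N2) passes to the recorded positions. ∎

**Proposition 12.** *With conditional probability at least*
$$1-\frac{CT^2}{p|S|}-2d^{-21},$$
*some crossroad of $S$ belongs to a seed that avoids $F$ and has diameter at most $2T\ell_d$.*

*Proof.* Colour each crossroad green, independently, with probability $h=d^{-21}/(K|S|)$. Put
$$Z=\sum_{\gamma\text{ nice}}\nu(\gamma)\,\frac{\mathbf 1\{\gamma\text{ is open},\ \gamma_T\text{ is green}\}}{p^{T+1}q^Th}.$$
Then $\mathbb EZ\ge1/2$. Suppose that $\gamma$ and $\gamma'$ share $i$ crossroads and $j$ streets. Their two fractions are independent if $i=0$. In general, their product has mean $p^{-i}q^{-j}$, multiplied by $1/h$ if $\gamma_T=\gamma'_T$.

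Fix a nice $\gamma$. A *run* is a maximal stretch of $\gamma'$ that follows streets of $\gamma$; it may consist of a single common crossroad. A run with $j$ streets contributes the factor $p^{-1}(pq)^{-j}$. We sum over the starting times and lengths of the successive runs of a nice $\gamma'$, multiplying these factors by conditional probabilities under $\nu$.

*Continuing a run.* There are two possible directions at the first step and one afterwards. Continuing for $j$ streets thus has weight at most $2x^j$. The sum over $j$ is bounded.

*Starting the first run.* By Lemma 11, the total weight, including the factor $p^{-1}$, is at most
$$w=\frac{3(T+1)^2}{p|S|}.$$

*Starting a later run.* Suppose that the previous run ended at time $s$ and the new one starts at time $t$. Let $D$ be the set of nuclei of $\gamma'_s$ that are missing from some crossroad of $\gamma$. Then $|D|\le3T$. Given the past, a step removes a nucleus of $D$ with probability at most $9T/n$.

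By (N1), step $t$ removes a nucleus of $D$. In case (a) we have $t\ge s+2$, because $\gamma$ has no chords. By (N1) and (N3), step $t-1$ then also removes a nucleus of $D$. The total weight is therefore at most
$$g=\frac Tp\Big(\frac{9T}n\Big)^2\ \text{ in case (a)},\qquad g=\frac Tp\cdot\frac{9T}n\ \text{ in case (b)}.$$
In both cases $g\le d^{-\varepsilon/2}$.

*Starting a run after a wait of at least $T'$ steps.* Let $s$ be the end of the previous run, or $s=0$ for the first run. Define $D$ as above; again $|D|\le3T$. By (N2), at least $m$ steps of the wait remove nuclei of $D$. The total weight is at most
$$p^{-1}(T+1)\,T^m(9T/n)^m\le d^{-m+2}.$$

Summing over the number of runs, all intersecting paths $\gamma'$ have total weight at most $Cw$, before the factor $1/h$.

Now consider the paths with $\gamma'_T=\gamma_T$. Those with a wait of at least $T'$ steps have total weight at most $C(1+w)d^{-m+2}\le d^{-m+4}$. The others have at least $T/(2T')$ runs, or share at least $T/2$ streets with $\gamma$. Their weight is at most
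$$Cw\big((Cg)^{T/(2T')-1}+x^{T/4}\big),$$
which is smaller than any power of $1/d$.

Since $1/h\le d^{A+43}$ and $m=A+70$, we obtain $\operatorname{Var}Z\le Cw+d^{-22}$. By Chebyshev's inequality, $\mathbb P(Z=0)\le Cw+d^{-21}$.

For each open $u\in S$, consider the union of the open paths from $u$ that have at most $T$ steps and avoid $F$. If none of these unions is a seed, then together they have fewer than $K|S|$ crossroads. Given this, they contain a green crossroad with probability at most $d^{-21}$. They must contain one if $Z>0$, and the proposition follows. ∎

### 3.5. Joining large clusters

We include the short proof of the two-ghost inequality [1, 16] in the form that we need.

**Lemma 13.** *Let $\mathcal H$ be a finite graph with degrees at most $n$. Open each vertex $z$ with probability $\pi_z\in[1/(2d),\,1-1/(2d)]$, and colour it green with probability $1/K$, all independently. Call a cluster green if it contains a green vertex. Let $N_z$ be the number of green open clusters of $\mathcal H-z$ adjacent to $z$. Then*
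$$\sum_z\mathbb P(N_z\ge2)\le CdK^{-1/2}|\mathcal H|,$$
*where $C$ is absolute.*

*Proof.* For an open cluster $\mathcal C$ with set of closed neighbours $\partial\mathcal C$, put
$$\Phi(\mathcal C)=\sum_{z\in\partial\mathcal C}\frac1{1-\pi_z}-\sum_{z\in\mathcal C}\frac1{\pi_z}.$$
The variable $N_z$ is independent of the state of $z$. Hence
$$\mathbb E\sum_{\mathcal C\text{ green}}\Phi(\mathcal C)=\sum_z\big(\mathbb EN_z-\mathbb P(N_z\ge1\text{ or }z\text{ is green})\big)\ge\sum_z\big(\mathbb P(N_z\ge2)-K^{-1}\big).$$

Writing $\mathcal C_z$ for the cluster of $z$, the left side is at most
$$\sum_z\mathbb E\Big[\mathbf 1\{z\text{ open}\}\,\frac{|\Phi(\mathcal C_z)|}{|\mathcal C_z|}\min\Big(1,\frac{|\mathcal C_z|}K\Big)\Big].$$

Explore $\mathcal C_z$ one vertex at a time. Then $\Phi(\mathcal C_z)$ is the final value of a martingale whose increments have variance at most $4d$. The exploration takes at most $(n+1)|\mathcal C_z|$ steps. By Doob's inequality, the event $2^i\le|\mathcal C_z|<2^{i+1}$ contributes at most $Cd\,2^{-i/2}\min(1,2^{i+1}/K)$. Summing over $i$ gives $CdK^{-1/2}$. ∎

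Put $\rho=8d^{3/2}$. Call a crossroad $v$ **fine** if the following conditions hold.

- **(F1)** Every crossroad of $B_G(v,L+1)$ has radius at most $2$ and no street longer than $\ell_d$.
- **(F2)** Some seed meets $B_G(v,L)$.
- **(F3)** Any two seeds that meet $B_G(v,L+1)$ are joined by an open path staying within distance $\rho$ of $v$.

**Proposition 14.** *If $A$ is large enough in terms of $L$, then $\mathbb P^0(\text{not fine})\le d^{-20}$.*

*Proof.* A good crossroad satisfies (F1). By Lemma 10, we can apply Proposition 12 to a set $S\subset B_G(v,L)$ of size $d^{22}$, with $F=\emptyset$. Together with (2), this shows that (F1) or (F2) fails with probability $O(T^2d^{-21})$.

For (F3), fix a cube $\Lambda$ of side $8d$, whose diameter is $\rho$. Let $\Lambda'$ be the set of its points at distance at least $2$ from the boundary. It has at least half the volume of $\Lambda$. Condition on $G$, and let $\mathcal H$ be the part of $G_0$ in $\Lambda$, with each street subdivided by a new vertex. Our model on this part is site percolation on $\mathcal H$.

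Suppose that $v\in\Lambda'$ satisfies (F1) but not (F3). Then two crossroads $u,u'\in B_G(v,L+1)$ belong to distinct open clusters of $\mathcal H$, each with at least $K$ vertices. Given this, both clusters are green with probability at least $1/3$.

For each pair $u,u'$, fix a path between them in $\mathcal H$ that stays in $B_G(v,L+1)$ and has at most $4L+5$ vertices. Open its vertices one at a time. Just before the two green clusters merge, the next vertex $z$ has $N_z\ge2$. Opening a prescribed set of at most $4L+5$ vertices changes probabilities by a factor at most $(2d)^{4L+5}$.

Sum over $v$, over the pairs $u,u'$, and over the positions of $z$ on the path. Each $z$ is counted at most $d^{O(L)}$ times. By Lemma 13, the conditional expected number of such crossroads $v$ is at most
$$d^{C_L}K^{-1/2}\cdot\#\{\text{crossroads in }\Lambda\},$$
where $C_L$ depends only on $L$.

Take expectations and apply Campbell's formula. The Palm probability that (F1) holds and (F3) fails is at most $2d^{C_L-A/2}$. It suffices to take $A\ge2C_L+42$. ∎

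### 3.6. Proof of Theorem 1

Let $v$ and $v'$ be adjacent fine crossroads. The seeds given by (F2) for $v$ and for $v'$ both meet $B_G(v,L+1)$, so they are joined by (F3). Hence, along an infinite connected set of fine crossroads, all these seeds lie in one infinite open cluster.

Embed the square grid $3\rho\mathbb Z^2$ in a coordinate plane of $\mathbb R^d$. Call a grid edge *usable* if every Delaunay simplex that it meets belongs to a fine crossroad. By Lemma 5 and Proposition 14,
$$\mathbb P(\text{a given grid edge is not usable})\le Cd^3\rho\,d^{-10}\le d^{-5}.$$

Whether a ball of radius at most $2$ defines a crossroad depends only on the nuclei in that closed ball. Usability is therefore determined by the nuclei and the open states within distance $\rho+10$ of the grid edge. Sets of grid edges with no common endpoint are thus independent.

A Peierls argument shows that the origin lies on an infinite path of usable edges with probability at least $1-Cd^{-5}$. By ergodicity, such a path exists somewhere almost surely.

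Almost surely the grid avoids all Delaunay faces of dimension at most $d-2$. The simplices met by a grid path therefore form a connected subset of $G$. An infinite usable path gives an infinite connected set of fine crossroads, and the model percolates. ∎

The argument also shows that the simplex containing the origin belongs to an infinite connected set of fine crossroads with probability at least $1-Cd^{-5}$. By the second part of Lemma 5,
$$\mathbb P^0(\text{the typical crossroad lies in an infinite connected set of fine crossroads})\to1.\tag{3}$$

### 3.7. Proof of Theorem 3

The asymptotics of the threshold follow from path counting and case (b) of Theorem 1.

The open cluster of a crossroad is dominated by a branching process with offspring law $\mathrm{Bin}(d+1,c/d)$. Hence $\limsup\theta_d(c/d)\le y(c)$, which settles the case $c\le1$.

Let $c>1$. We work with the reduced parameters of Subsection 3.2, so that $p=1-1/d$, and we assume that the typical crossroad $v$ is good. Explore from $v$, generation by generation, revealing only the states of streets.

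As long as at most $d^{1/3}$ crossroads have been found, each has at least $n-d^{1/3}$ undiscovered neighbours. Compare the exploration with branching processes whose offspring laws converge to Poisson$(c)$. With probability $y(c)-o(1)$, one of the first $T$ generations has at least $d^{1/4}$ crossroads, while at most $d^{1/3}$ have been found in total.

Let $S$ be the first such generation and $F$ the union of the earlier ones. Only streets incident to $F$ have been revealed, so Proposition 12 applies conditionally. With probability $1-o(1)$, some crossroad of $S$ belongs to a seed of diameter at most $2T\ell_d$. With probability $1-o(1)$, all crossroads of $S\cup F$ are also open.

Adding the open path back to $v$ gives a seed that contains $v$. By (3) and (F3), this seed lies in an infinite open cluster, except on an event of probability $o(1)$. Thus $\liminf\theta_d(c/d)\ge y(c)$. ∎

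### 3.8. Proof of Corollary 4

The lower bound follows from path counting. By Lemma 6,
$$\ell_d/r=H\ell_d/\bar\ell\le CH(\log d)^3 .$$
Under the first hypothesis, every street of length at most $\ell_d$ is shorter than $r$, so we may take $q=1$.

Under the second hypothesis, divide a street of length $\ell\in(r,\ell_d]$ into $\lceil2\ell/r\rceil$ equal parts. Each part has length between $r/3$ and $r/2$, and the street is open if every part contains a user. Since $\lambda r=U/H$,
$$1-q(\ell)\le\big(CH(\log d)^3+1\big)e^{-U/(3H)}=o(1).$$

In both cases, part (a) of Theorem 1 gives the upper bound. ∎

## 4. Model extensions and concluding remarks

We have shown that the branching-process bound gives the exact asymptotics of bond percolation on Poisson–Voronoi streets, and gives the critical relay probability within a factor $2$. The results are asymptotic and give no numerical information in the planar case.

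The main remaining question is whether $dp^*$ converges, and to what limit. The factor $2$ comes from discarding, at each step, the clique through which the walk arrived. Several crossroads of one clique compete for the same relays, whereas they use different streets. This suggests that the limit exceeds $1$, but we have no proof of this.

Corollary 4 does not cover fixed positive values of $U$ and $H$, nor the hard-geometric model of [18], in which $p=1$ and $U=0$. In those regimes a positive fraction of the streets is closed because of length, and one would need expansion estimates for the subgraph of short streets.

The proof uses few properties of the tessellation: balanced sets of nuclei, short streets, polynomial moment bounds for the dual simplices, and locality. It should extend to other normal tessellations for which these can be verified, such as suitable Poisson–Laguerre tessellations.
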